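\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[small]{titlesec}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Def}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\inlinesubsection}[1]{\medskip\noindent\refstepcounter{subsection}\textbf{\thesubsection\ #1. }}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{\textbf{Generic regularity of CMC hypersurfaces in dimension eight}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that, for a generic metric on a closed $8$--manifold, every locally stable hypersurface with a given constant mean curvature $\lambda>0$ is smooth, embedded and non--degenerate. It follows that an open and dense set of metrics admits a closed, smooth, embedded hypersurface with mean curvature $\lambda$. This was previously known for metrics of positive Ricci curvature. We also let $\lambda$ vary, and prove that for a generic metric only countably many locally stable CMC hypersurfaces fail to be smoothly embedded. Neither the hypersurfaces nor their tangent cones are assumed to minimize on either side.
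\end{abstract}

\section{Introduction}

Every closed Riemannian manifold of dimension at least three contains a closed hypersurface with any prescribed constant mean curvature $\lambda>0$. This is due to Zhou and Zhu \cite{ZZ} up to dimension $7$, and to Dey \cite{Dey} and Bellettini and Wickramasekera \cite{BW3} in general. The hypersurface may touch itself, and from ambient dimension $8$ onwards it may be singular. One would like to know whether these defects disappear for a generic metric.

For area minimizers in dimension $8$, the singularities were removed by Hardt and Simon \cite{HS} and Smale \cite{Smale}. Their results now extend to dimension $11$, by work of Chodosh, Mantoulidis, Schulze and Wang \cite{CMS,CMSW}. For min--max minimal hypersurfaces in dimension $8$, Chodosh, Liokumovich and Spolaor \cite{CLS} treated positive Ricci curvature. Li and Wang \cite{LW} then proved that all locally stable minimal hypersurfaces are smooth for a generic metric.

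The known results for $\lambda\neq0$ depend on a minimizing property. Bellettini and Leskas \cite{BL} smoothed the isolated singularities of minimizers of the prescribed mean curvature functional. Leskas \cite{Les} did so for one--sided minimizers, assuming a multiplicity--1 tangent cone that minimizes on one side. Marshall--Stevens and Niu \cite{MN} proved generic regularity of isoperimetric regions in dimension $8$. Bellettini and Marshall--Stevens \cite{BM} showed that, when the Ricci curvature is positive, the min--max hypersurface minimizes near each isolated singularity. They deduced that a generic $8$--manifold of positive Ricci curvature contains a smooth embedded hypersurface with mean curvature $\lambda$. Here we settle the problem without any curvature assumption.

\medskip
We first fix the terminology. Let $(M,g)$ be a closed connected $8$--manifold and let $\lambda>0$. A \emph{CMC hypersurface} with mean curvature $\lambda$ is a compact set $\overline\Sigma\subset M$ such that, for some finite set $S$, the set $\overline\Sigma\setminus S$ is the image of a proper immersion $F:\Sigma\to M\setminus S$ with the following properties. It has finite area, a unit normal $\nu$ and mean curvature $H=\lambda$. It is also \emph{almost embedded}: near each point of $\overline\Sigma\setminus S$ it parametrizes either one embedded disc, or two embedded discs that do not cross and have opposite normals where they touch. We call $\overline\Sigma$ \emph{locally stable} if each point of $S$ has a neighborhood $U$ such that
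\[
\int_\Sigma\big(|A|^2+\Ric(\nu,\nu)\big)\varphi^2\le\int_\Sigma|\nabla\varphi|^2\qquad\text{for all }\varphi\in C^1_c(F^{-1}(U)).
\]
This class contains the hypersurfaces of finite Morse index and those produced by min--max. A smooth closed hypersurface is \emph{non--degenerate} if its Jacobi operator $\Delta+|A|^2+\Ric(\nu,\nu)$ has trivial kernel. We write $\G$ for the space of smooth metrics on $M$ with the $C^\infty$ topology.

\begin{thm}\label{main}
Let $M$ be a closed connected $8$--manifold and let $\lambda_0>0$. There is a residual set of metrics $g\in\G$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every locally stable CMC hypersurface with mean curvature $\lambda_0$ is smooth, embedded and non--degenerate.
\item Among the locally stable CMC hypersurfaces of all mean curvatures $\lambda>0$, only countably many are not smoothly embedded. Each of these is smoothly immersed away from at most one point. At such a singular point the tangent cone has multiplicity--1 and its link has Morse index $9$.
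\end{enumerate}
\end{thm}

\begin{cor}\label{existence}
Let $M$ be a closed connected $8$--manifold.
\begin{enumerate}[label=(\alph*)]
\item For every $\lambda>0$, there is an open and dense set of metrics that admit a closed, smooth, embedded, two--sided hypersurface with constant mean curvature $\lambda$.
\item For a residual set of metrics, such a hypersurface exists for all but countably many $\lambda>0$.
\item For a residual set of metrics, only countably many isoperimetric regions have singular boundary. In particular, for all but countably many volumes, every isoperimetric region is smooth.
\end{enumerate}
\end{cor}

Part (a) removes the curvature hypothesis of \cite{BM}. Part (c) sharpens the statement of \cite{MN} about a generic pair of metric and volume. All the genericity statements also hold within each conformal class. As pointed out in \cite{Les}, two CMC sheets might meet at a singular point and produce a tangent cone of multiplicity--2. We do not exclude this in advance, but by Theorem \ref{main} it does not happen for a generic metric.

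\medskip
\noindent
\textit{Question:} For a generic metric, is the exceptional set in Corollary \ref{existence}(b) finite?

\medskip
We deduce Theorem \ref{main} from a result that holds in every dimension and involves no stability. A \emph{conical hypersurface} is a CMC immersion with finitely many ends, each converging to a point of $M$ and asymptotic there to a non--flat regular cone. A \emph{tangency} is a pair of distinct points with the same image and the same tangent plane. See Section \ref{preli} for the precise definitions.

\begin{thm}\label{conical}
Let $M$ be a closed connected manifold of dimension $n+1\ge4$ and let $\lambda_0\in\R$. There is a residual set of metrics $g\in\G$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every conical hypersurface with mean curvature $\lambda_0$ has no ends and no tangencies, and is non--degenerate.
\item Among the conical hypersurfaces of all mean curvatures $\lambda\in\R$, only countably many have an end or a tangency. Each of these has at most one end, and the link of that end has Morse index $n+2$.
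\end{enumerate}
\end{thm}

The argument has a loose parallel in the mechanism of \cite{Les}, which goes back to \cite{HS}. There the data are perturbed to one side, and a singular maximum principle shows that the perturbed hypersurface cannot keep the singular point. The underlying reason is that a positive Jacobi field on a non--flat cone is unbounded at the vertex. Without minimality there is no ordering, but a similar obstruction appears as a count. Two nearby hypersurfaces with the same singular point cannot differ by a Jacobi field of homogeneity less than one. Of these fields, $n+1$ correspond to moving the vertex, and the field given by the positive first eigenfunction of the link is left over. Thus a singular point imposes at least one more condition than it provides parameters.

For minimal submanifolds, this count is the Fredholm index computation of Carlotto, Li and Wang \cite{CLW}, which builds on \cite{Wang,LW}. The singular case of Theorem \ref{conical}(i) for $\lambda_0=0$ is known from these works. The passage from an index to a generic statement follows the pattern of White \cite{Wh1}, and tangencies of smooth solutions were treated in \cite{Wh2}.

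In \cite{LW,MN} the singular hypersurfaces are sorted into countably many families by means of Edelen's cone decomposition \cite{Ed}, which rests on a compactness theory. We use only the uniqueness of tangent cones and the separability of a function space (Section \ref{tubes}). Hence we never have to follow a degenerating sequence of touching hypersurfaces. Within each family we measure the size of a solution in a scale invariant norm, and the difference of two solutions in a weaker norm (Section \ref{linear}). This gives a Lipschitz reduction to finitely many dimensions, in which $\lambda$ can be one of the unknowns (Section \ref{generic}).

\medskip
Although Theorem \ref{conical} holds in all dimensions, we do not prove Theorem \ref{main} beyond dimension $8$; see Remark \ref{higher}.

\medskip
\noindent
\textbf{AI Statement.} This paper was written by an AI system.

\section{Conical hypersurfaces}

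\noindent
In this section we show that locally stable CMC hypersurfaces in dimension $8$ are conical. We then write all conical hypersurfaces as graphs in countably many coordinate systems.

\inlinesubsection{Preliminaries}\label{preli}
Let $M$ be a closed connected manifold of dimension $n+1\ge4$. Our sign convention is $H=\operatorname{div}\nu$, so that under a conformal change
\begin{equation}\label{conformal}
H_{e^{2f}g}=e^{-f}\big(H_g+n\,\partial_\nu f\big).
\end{equation}
A \emph{regular cone} $C$ in a Euclidean space of dimension $n+1$ is the cone over a closed, connected, embedded minimal hypersurface $\Lambda$ of the unit sphere, called its link. It is \emph{non--flat} if it is not a hyperplane. The Morse index $\ind\Lambda$ is the number of eigenvalues $\mu<n-1$ of $-\Delta_\Lambda-|A_\Lambda|^2$, counted with multiplicity.

\begin{Def}\label{def conical}
A conical hypersurface in $(M,g)$ is a smooth immersion $F:\Sigma\to M$ of a possibly disconnected $n$--manifold without boundary, with a unit normal $\nu$ and constant mean curvature $\lambda\in\R$, such that:
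\begin{enumerate}[label=(\alph*)]
\item $\Sigma$ is the union of a compact set and $k\ge0$ disjoint ends. For the $i$--th end there are a point $p_i\in M$ and a non--flat regular cone $C_i\subset T_{p_i}M$ such that, in normal coordinates at $p_i$, the end is the normal graph of a function $\psi$ over a punctured neighborhood of $0$ in $C_i$, and $|x|^{j-1}|\nabla^j\psi(x)|\to0$ as $x\to0$ for every $j\ge0$.
\item The embedded points are dense in $\Sigma$. Here $x$ is embedded if $F(x)$ has a neighborhood $U$ such that $F$ embeds $F^{-1}(U)$ as a closed submanifold of $U$.
\end{enumerate}
A tangency is a pair $y_1\ne y_2$ in $\Sigma$ with $F(y_1)=F(y_2)$ and $dF(T_{y_1}\Sigma)=dF(T_{y_2}\Sigma)$.
\end{Def}

The points $p_i$ need not be distinct. We identify immersions that differ by a reparametrization.

We use three results from the literature. A CMC immersion of finite area in a punctured ball satisfies the monotonicity formula at the puncture, and its first variation formula extends across the puncture; see the cut--off argument in \cite[Section 2.3]{Les}. So the first two results apply at the points of $S$.

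\begin{enumerate}[label=(\Alph*)]
\item \emph{Compactness and sheeting} \cite{BW1,BW2}. Let $\overline\Sigma$ be a locally stable CMC hypersurface in $(M^8,g)$, let $p\in S\cap\overline\Sigma$ and let $r_j\searrow0$. After passing to a subsequence, there are a regular cone $C\subset T_pM$, possibly flat, and an integer $q\geq1$ with the following property. On each annulus centered at $0$, for large $j$, the rescaling $r_j^{-1}\exp_p^{-1}(\overline\Sigma)$ consists of $q$ ordered normal graphs over $C$, and these converge smoothly to $C$.

\item \emph{Uniqueness of tangent cones} \cite{Simon}. Suppose that a CMC hypersurface in a punctured ball has a regular cone $C$ of multiplicity--1 as a tangent cone at the puncture. Then near the puncture it is a graph over $C$ as in Definition \ref{def conical}(a). If $C$ is flat, then it extends smoothly across the puncture, by Allard's theorem \cite{All} and elliptic regularity.

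\item \emph{Existence} \cite{Dey}, extending \cite{ZZ}. For every metric on $M^8$ and every $\lambda>0$ there is a non--empty locally stable CMC hypersurface with mean curvature $\lambda$. Local stability holds because the min--max hypersurface is stable in all small annuli around each point, and the singular set is then finite by \cite{BW1,BW2}.
\end{enumerate}

\inlinesubsection{Locally stable hypersurfaces}
By treating the sheets through a singular point separately, we avoid any assumption on the multiplicity of tangent cones.

\begin{lem}\label{stable is conical}
A locally stable CMC hypersurface $\overline\Sigma$ in $(M^8,g)$ is the closure of the image of a conical hypersurface. At a point where $\overline\Sigma$ is not smoothly immersed, the multiplicity of the tangent cone equals the number of ends converging to that point. If there are no ends and no tangencies, then $\overline\Sigma$ is smoothly embedded.
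\end{lem}

\begin{proof}
Let $p\in S\cap\overline\Sigma$. By (A), all sufficiently small geodesic spheres around $p$ are transverse to $F$. Hence, for small $\rho$, the set $F^{-1}(B_\rho(p))$ is a finite union of product ends, and each of them meets each of these spheres in a connected set.

Fix a sequence of scales, a cone $C$ and an integer $q$ as in (A). The sheets of $F$ do not cross, so they coincide with the $q$ ordered graphs. The link of $C$ is connected. Thus there are exactly $q$ ends at $p$, and each of them has $C$ as a tangent cone of multiplicity--1. We apply (B) to each end. If $C$ is non--flat, the ends satisfy Definition \ref{def conical}(a). If $C$ is flat, we fill in each end with one point, and when $q\ge2$ this creates a tangency.

Two touching discs have opposite mean curvature vectors of length $\lambda>0$, so they cannot agree on an open set. This gives Definition \ref{def conical}(b). Finally, every self--intersection of the extended immersion over $M\setminus S$ is a tangency, which proves the last statement.
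\end{proof}

\inlinesubsection{Tubes}\label{tubes}
Fix a countable atlas of $M$ that is closed under permutations of the coordinates. A \emph{tube} consists of the following data:
\begin{itemize}
\item an $n$--manifold $\Sigma$ that is the union of a compact set and $k\ge0$ ends $(0,1]\times\Lambda_i$, with coordinates $(r,\omega)$ and $\Lambda_i$ closed and connected, together with a chart from the atlas for each end;
\item a closed ball $\mathcal A\subset(\R^{n+1})^k$ with rational center and radius;
\item a smooth family of local diffeomorphisms $\Psi_a:\Sigma\times[-1,1]\to M$, $a\in\mathcal A$, which on the $i$--th end and in the $i$--th chart has the form
\begin{equation}\label{tube}
\Psi_a(r,\omega,t)=a_i+r\,\Theta_i(\omega,t).
\end{equation}
\end{itemize}
We extend $r$ to a smooth positive function on $\Sigma$ and put $s=\log r$. We fix a metric on $\Sigma$ that is a product $ds^2+g_{\Lambda_i}$ on the ends. All function spaces on $\Sigma$ refer to this cylindrical metric.

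Let $X$ be the Banach space of $C^2$ functions on $\Sigma$ that are bounded together with their first two derivatives. Let $X_*\subset X$ consist of the functions that converge in $C^2$, as $r\to0$ along each end, to a function of $\omega$ alone. The space $X_*$ is separable, since the smooth functions that are independent of $r$ for small $r$ are dense in it. For $u\in X$ with $\sup|u|<1$ we consider the graph
\[
F_{a,u}(x)=\Psi_a(x,u(x)),
\]
with the normal that points towards increasing $t$.

\begin{lem}\label{countable}
There is a countable family of tubes with the following property. Every conical hypersurface, for any metric, equals $F_{a,u}$ in one of these tubes, where $a$ is an interior point of $\mathcal A$, $u\in X_*$ is smooth and $\sup|u|<1$.
\end{lem}

\begin{proof}
\emph{Step 1.} We construct a tube for a given $F$. Choose a chart around each $p_i$ and let $a_i^0$ be the coordinates of $p_i$. In this chart the end is asymptotic to $a_i^0+C_i'$, where $C_i'$ is a linear image of $C_i$. Let $\Theta_i$ parametrize a tubular neighborhood of the intersection of $C_i'$ with a small Euclidean sphere centered at $0$, within that sphere, with $t$ increasing in the direction of $\nu$. If the sphere is small enough, then in the coordinates \eqref{tube} the part $0<r\le3$ of the end is the graph of a function $u$ with $|u|<\frac12$. Moreover, $u\to0$ in $C^2$ as $r\to0$.

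Over $1\le r\le2$ we re--center and shorten the $t$--curves, so that the graph becomes $\{t=0\}$. Over $2\le r\le3$ we deform them, through short curves transverse to $F$, into normal geodesics, which we use on the rest of $\Sigma$. This defines $\Psi_{a^0}$. To define $\Psi_a$, we add $\chi(r)(a_i-a_i^0)$ in the $i$--th chart, where $\chi=1$ for $r\le1$ and $\chi=0$ for $r\ge2$. These maps are local diffeomorphisms for $a$ in a small rational ball $\mathcal A$ containing $a^0$ in its interior.

\medskip\noindent
\emph{Step 2.} There are countably many choices of $\Sigma$ with its ends, up to diffeomorphism, and of the charts and $\mathcal A$. For each choice, $\Psi$ is determined by its restriction to the compact set $\mathcal A\times(\Sigma\setminus\{r<\frac12\})\times[-1,1]$. Thus the possible $\Psi$ form a separable metric space with the $C^2$ distance on this set. We select a countable dense subset.

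Suppose that $\Psi'$ is close to the map $\Psi$ of Step 1. By the inverse function theorem, $(\Psi'_a)^{-1}\circ\Psi_a$ has a smooth branch on $\Sigma\times[-\frac34,\frac34]$ that is $C^1$--close to the identity. For small $r$ this branch commutes with dilations in $r$, by \eqref{tube}, so the closeness is uniform along the ends. It therefore maps the graph of $u$ to the graph of a smooth function $u'\in X_*$ with $\sup|u'|<1$.
\end{proof}

\section{The linearized problem}\label{linear}

\noindent
In this section we write the CMC equation in a tube and compute the Fredholm index of its linearization.

\inlinesubsection{The equation}
A \emph{setting} consists of one of the tubes of Lemma \ref{countable} and two further choices.

First, the mean curvature $\lambda$ is either frozen at $\lambda_0$ or free in $\R$. We put $\iota=0$ in the first case and $\iota=1$ in the second.

Second, if the tube has no ends, we may mark a pair of points $y=(y_1,y_2)$. We put $m=1$ if we do so, and $m=0$ otherwise. A marking includes a chart of $M$ from the atlas, and two disjoint coordinate balls from a countable base of $\Sigma$, in which $y_1$ and $y_2$ vary. We only consider configurations in which $F_{a,u}(y_1)$ and $F_{a,u}(y_2)$ lie in that chart, and the two tangent planes are graphs over the first $n$ coordinates, with slopes $\sigma(y_1),\sigma(y_2)\in\R^n$.

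There are countably many settings. In each of them we write
\[
z=(g,\zeta),\qquad \zeta=(u,a,\lambda,y),
\]
and we define $\Phi=(\mathcal N,Q)$ by
\[
\mathcal N(z)=r\,\big(H_g(F_{a,u})-\lambda\big),\qquad
Q(z)=\big(F_{a,u}(y_1)-F_{a,u}(y_2),\ \sigma(y_1)-\sigma(y_2)\big)\in\R^{2n+1}.
\]
When $m=0$ we omit $y$ and $Q$. A \emph{solution} is a zero of $\Phi$. It is a \emph{conical solution} if it represents a conical hypersurface as in Lemma \ref{countable}. When $m=1$, the equation $Q=0$ says that $y$ is a tangency.

We use two norms. The size of a perturbation is measured by
\[
D(z,z')=\|g-g'\|_{C^2}+\|u-u'\|_X+|a-a'|+|\lambda-\lambda'|+|y-y'|.
\]
Differences of solutions are estimated in a weaker norm. For $\beta\in(0,1)$, let $\mathcal W^j_\beta=\{v: r^\beta v\in W^{j,2n}(\Sigma)\}$ and
\[
E_\beta=\mathcal W^2_\beta\times\R^{(n+1)k}\times\R^\iota\times\R^{2nm},\qquad
E'_\beta=\mathcal W^0_\beta\times\R^{(2n+1)m}.
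\]
These spaces are reflexive. Since $\beta>0$, bounded functions belong to $\mathcal W^0_\beta$, and $X\subset\mathcal W^2_\beta$. In particular $\zeta-\zeta'\in E_\beta$.

Let $T_z$ be the linearization of $\Phi$ at $z$ with respect to $\zeta$. For $f\in C^\infty(M)$, let
\[
G_zf=\frac{d}{dt}\Big|_{t=0}\Phi(e^{2tf}g,\zeta).
\]
Suppose that $z,z'$ are close to a given solution and that $g=e^{2f}g'$. We denote by $T_{z,z'}$ and $G_{z,z'}$ the averages of $T$ and $G$ along the path $\big(e^{2tf}g',\zeta'+t(\zeta-\zeta')\big)$, $0\le t\le1$. Then $T_{z,z}=T_z$, $G_{z,z}=G_z$ and
\begin{equation}\label{two point}
\Phi(z)-\Phi(z')=T_{z,z'}(\zeta-\zeta')+G_{z,z'}f.
\end{equation}

We say that $z_j\to z$ \emph{locally} if $g_j\to g$ smoothly, $(a_j,\lambda_j,y_j)\to(a,\lambda,y)$, and $u_j$ is bounded in $X$ and converges to $u$ in $C^2_{\rm loc}(\Sigma)$.

\begin{lem}\label{continuity}
Let $z_0$ be a conical solution and let $W\subset C^\infty(M)$ be a finite dimensional subspace. For $z,z'$ that are $D$--close to $z_0$ and have conformal metrics, the following hold.
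\begin{enumerate}[label=(\roman*)]
\item The operators $T_{z,z'}:E_\beta\to E_\beta'$ and $G_{z,z'}:W\to E'_\beta$ are bounded. They tend to $T_{z_0}$ and $G_{z_0}$ in operator norm as $D(z,z_0)+D(z',z_0)\to0$.
\item Suppose that $z_j,z_j'\to z$ locally, $\xi_j\rightharpoonup\xi$ in $E_\beta$ and $f_j\to f$ in $W$. Then
\[
T_{z_j,z_j'}\xi_j+G_{z_j,z_j'}f_j\rightharpoonup T_z\xi+G_zf\quad\text{in }E'_\beta.
\]
\end{enumerate}
\end{lem}

\begin{proof}
On an end, in the coordinates $(s,\omega,t)$, formula \eqref{tube} gives $\Psi_a^*g=r^2\gamma$, where
\[
\gamma=g_{bc}(a_i+r\Theta_i)\,(\Theta_i\,ds+d\Theta_i)^b\,(\Theta_i\,ds+d\Theta_i)^c.
\]
By \eqref{conformal}, $rH_g=H_\gamma+n\,\partial_{\nu_\gamma}s$. It follows that on the end $\mathcal N$ is a smooth function of
\begin{equation}\label{variables}
\omega,\quad r\lambda,\quad u,\quad\nabla u,\quad\nabla^2u,\quad g(F_{a,u}),\quad r\,\partial g(F_{a,u}),
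\end{equation}
with no other dependence on $r$. Therefore the derivative of $\mathcal N$ with respect to $u$ is a second order operator with bounded coefficients. The derivatives with respect to $a$, $\lambda$ and the conformal factor are bounded functions, which involve at most two derivatives of $g$. All these coefficients converge uniformly on $\Sigma$ when $D(z,z_0)\to0$, and they converge uniformly on compact sets under local convergence. On the compact part of $\Sigma$ the same statements are clear. This proves (i) and (ii) for $\mathcal N$. In (ii) the sequence is bounded, so it suffices to test against functions with compact support.

The map $Q$ is a smooth function of $y_j$, $u(y_j)$ and $\nabla u(y_j)$, $j=1,2$. Its linearization evaluates $v\in\mathcal W^2_\beta$ and $\nabla v$ at $y_j$, and its coefficients involve $u$ up to second order. Since $W^{2,2n}$ embeds locally in $C^{1,1/2}$, and compactly in $C^1$, both statements hold for $Q$.
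\end{proof}

\inlinesubsection{The index}
We use the theory of Lockhart and McOwen \cite{LM} in the following form. Let $P$ be a second order elliptic operator on a manifold with cylindrical ends, whose coefficients converge along each end to those of a translation invariant elliptic operator. Then $P:r^\tau W^{2,q}\to r^\tau L^q$, $1<q<\infty$, is Fredholm whenever $\tau$ is not the real part of an indicial root of a limit operator. Its index does not depend on $q$. As $\tau$ increases, the index decreases by the total multiplicity of the roots that are crossed.

The next proposition gives the index of the linearization. For minimal submanifolds the computation is in \cite{CLW}.

\begin{Prop}\label{index}
Let $z$ be a conical solution whose cones have links $\Lambda_1,\dots,\Lambda_k$. For all sufficiently small $\beta>0$, the operator $T_z:E_\beta\to E_\beta'$ is Fredholm, and
\begin{equation}\label{index formula}
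\ind T_z=\iota-m-\sum_{i=1}^k\big(\ind\Lambda_i-(n+1)\big).
\end{equation}
Each term of the sum is at least $1$.
\end{Prop}

\begin{proof}
Let $L$ be the derivative of $\mathcal N$ with respect to $u$. Along the $i$--th end, $u$ converges to a function of $\omega$ whose graph is the cone $C_i$. Moreover $g(F_{a,u})\to g(p_i)$, while $r\,\partial g$ and $r\lambda$ tend to zero. By \eqref{variables}, the coefficients of $L$ converge to those of the linearization at $C_i$ for the constant metric $g(p_i)$. Since $C_i$ is minimal, this limit is
\[
v\mapsto-r\,\big(\Delta_{C_i}+|A_{C_i}|^2\big)(r\,b\,v),
\]
where $b=b(\omega)>0$ is the normal component of $\partial_t\Theta_i$.

Extend $b$ to a positive function on $\Sigma$. Choose a metric $h$ and a function $V$ on $\Sigma$ that agree on the ends with the cone metrics and with $|A_{C_i}|^2$, and let $P=\Delta_h+V$. The segment from $L$ to $v\mapsto-rP(rbv)$ consists of elliptic operators with the same limits. Thus, with $\tau=1-\beta$, it suffices to compute the index $I(\tau)$ of
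\[
P:r^\tau W^{2,2n}\to r^{\tau-2}L^{2n}.
\]
On each end, $r$ is comparable to the distance from the vertex. The indicial roots are the solutions of $\gamma(\gamma+n-2)=\mu$, where $\mu$ is an eigenvalue of $-\Delta_{\Lambda_i}-|A_{\Lambda_i}|^2$. If $\mu\ge n-1$, one root is at least $1$ and the other is at most $1-n$. If $\mu<n-1$, both roots have real part in $(1-n,1)$; they may be complex or equal. Hence, for small $\beta$, the strip $2-n-\tau\le\operatorname{Re}\gamma\le\tau$ contains exactly $2\sum_i\ind\Lambda_i$ roots, and none lies on its boundary. So $P$ is Fredholm and
\[
I(2-n-\tau)-I(\tau)=2\sum_i\ind\Lambda_i.
\]
The operator $P$ is formally self--adjoint for the volume form of $h$, which is comparable to $r^n\,ds\,d\omega$ on the ends. Therefore $I(2-n-\tau)=-I(\tau)$, and we obtain $\ind L=I(\tau)=-\sum_i\ind\Lambda_i$.

Up to an operator of finite rank, $T_z$ is obtained from $L$ by adding $(n+1)k+\iota+2nm$ dimensions to the domain and $(2n+1)m$ dimensions to the target. This gives \eqref{index formula}.

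It remains to recall why $\ind\Lambda\ge n+2$ for the link of a non--flat regular cone $C$. For $e\in\R^{n+1}$, the function $\nu_C\cdot e$ lies in the kernel of $\Delta_\Lambda+|A_\Lambda|^2$. If it vanished identically for some $e\ne0$, then $C$ would be invariant under translation along $e$. It would then be smooth at the vertex, and hence flat. So the eigenvalue $0$ has multiplicity at least $n+1$. The first eigenvalue of the connected manifold $\Lambda$ is simple, so it is negative. Its positive eigenfunction provides the remaining direction.
\end{proof}

\section{Generic regularity}\label{generic}

\noindent
In this section we prove the main results. We call a closed set $N\subset\G$ \emph{negligible} if there is a finite dimensional subspace $W\neq\{0\}$ of $C^\infty(M)$ such that, for every $g\in\G$, the set $\{f\in W: e^{2f}g\in N\}$ has Lebesgue measure zero in $W$. A negligible set is nowhere dense in $\G$, and also in each conformal class.

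Fix a setting, a rational number $\beta\in(0,1)$ and an integer $d\ge0$. Let $\mathcal D$ be the set of conical solutions $z$ such that $T_z:E_\beta\to E_\beta'$ is Fredholm, has index at most $0$, is not surjective, and has a kernel of dimension $d$.

\begin{Prop}\label{null}
For every $z_0\in\mathcal D$ there is $\epsilon>0$ such that the metrics of the solutions in
\[
Z=\big\{z:\ \Phi(z)=0,\ D(z,z_0)\le\epsilon,\ \dim\ker T_z\ge d\big\}
\]
form a negligible set.
\end{Prop}

Note that the elements of $Z$ are not required to be conical.

\begin{proof}
Let $d'$ be the codimension of the range of $T_{z_0}$. By assumption, $d'\ge\max\{d,1\}$.

\medskip\noindent
\emph{Step 1.} We show that conformal changes span the cokernel. Let $(\varphi,c)$ be an element of the dual of $E'_\beta$, where $\varphi$ is a locally integrable function and $c\in\R^{(2n+1)m}$. Suppose that it annihilates the range of $T_{z_0}$, and also $G_{z_0}f$ for every $f\in C^\infty(M)$. Away from the marked points, $\varphi$ is a distributional solution of the adjoint of the elliptic equation $Lv=0$. So it is smooth there.

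Let $x$ be an embedded point and let $\psi$ be a smooth function supported in a small neighborhood of $x$. There is $f\in C^\infty(M)$ with $f\circ F=0$ and $\partial_\nu f=\psi$ on all of $\Sigma$. Since $Q$ does not depend on the metric, \eqref{conformal} gives $G_{z_0}f=(nr\psi,0)$. Hence $\varphi$ vanishes near every embedded point. These points are dense, so $\varphi=0$.

It follows that $c$ annihilates the range of the linearization of $Q$. This linearization is surjective. Indeed, the map that sends $(y_1,u(y_1),\nabla u(y_1))$ to the point $F_{a,u}(y_1)$ and the slope $\sigma(y_1)$ is a local diffeomorphism, and we can vary its arguments without changing anything at $y_2$. Thus $c=0$.

We can therefore choose a subspace $W\subset C^\infty(M)$ of dimension $d'$ such that $G_{z_0}W$ is a complement of the range of $T_{z_0}$. Choose also a bounded linear map $\kappa:E_\beta\to\R^d$ that is an isomorphism on $\ker T_{z_0}$. Then
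\[
(\xi,f)\mapsto\big(T_{z_0}\xi+G_{z_0}f,\ \kappa(\xi)\big)
\]
is an isomorphism from $E_\beta\times W$ onto $E'_\beta\times\R^d$. By Lemma \ref{continuity}(i), there are $\epsilon>0$ and $C$ such that
\begin{equation}\label{estimate}
\|\xi\|+|f|\le C\big(\|T_{z,z'}\xi+G_{z,z'}f\|+|\kappa(\xi)|\big)\qquad\text{for all }(\xi,f)\in E_\beta\times W,
\end{equation}
whenever $z,z'$ lie within $D$--distance $\epsilon$ of $z_0$ and have conformal metrics. We take $\epsilon$ so small that this closed ball lies in the interior of the domain of $\Phi$. By \eqref{estimate}, for every $z\in Z$ the map $\kappa$ is injective on $\ker T_z$. Hence it maps $\ker T_z$ onto $\R^d$.

\medskip\noindent
\emph{Step 2.} We show that the set of metrics is closed. Let $z_j\in Z$ and suppose that $g_j\to g$ in $\G$. The functions $u_j$ are bounded in $C^2$ and solve quasilinear elliptic equations with smoothly converging coefficients. By the interior Schauder estimates, a subsequence of $z_j$ converges locally to some $z$ with metric $g$. Clearly $\Phi(z)=0$ and $D(z,z_0)\le\epsilon$.

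Given $e\in\R^d$, choose $\xi_j\in\ker T_{z_j}$ with $\kappa(\xi_j)=e$. By \eqref{estimate} this sequence is bounded. By Lemma \ref{continuity}(ii), any weak limit $\xi$ satisfies $T_z\xi=0$ and $\kappa(\xi)=e$. Thus $\dim\ker T_z\ge d$, and so $z\in Z$.

\medskip\noindent
\emph{Step 3.} Fix $g_*\in\G$. Let $Z_*$ be the set of $z\in Z$ whose metric has the form $e^{2f}g_*$ with $f=f(z)\in W$. We must show that $f(Z_*)$ has measure zero in $W$. For $z,z'\in Z_*$, \eqref{two point} gives
\begin{equation}\label{difference}
T_{z,z'}(\zeta-\zeta')+G_{z,z'}\big(f(z)-f(z')\big)=0.
\end{equation}
Then \eqref{estimate} gives
\begin{equation}\label{lipschitz}
\|\zeta-\zeta'\|+|f(z)-f(z')|\le C\,|\kappa(\zeta-\zeta')|.
\end{equation}
Let $K=\{\kappa(\zeta-\zeta_0):z\in Z_*\}\subset\R^d$. By \eqref{lipschitz}, there is a Lipschitz map $\phi:K\to W$ with $f(z)=\phi(\kappa(\zeta-\zeta_0))$. If $d<d'$, then $\phi(K)$ has measure zero and we are done.

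\medskip\noindent
\emph{Step 4.} Suppose that $d=d'\geq1$. We claim that at every $w\in K$
\begin{equation}\label{flat}
|\phi(w')-\phi(w)|=o(|w'-w|)\qquad\text{as }K\ni w'\to w.
\end{equation}
Let $z_j,z\in Z_*$ be such that $\delta_j=|\kappa(\zeta_j-\zeta)|$ is positive and tends to zero. By \eqref{lipschitz}, $f(z_j)\to f(z)$ and $\zeta_j\to\zeta$ in $E_\beta$. The compactness argument of Step 2 then shows that $z_j\to z$ locally. Again by \eqref{lipschitz}, the sequence
\[
(\xi_j,f_j)=\delta_j^{-1}\big(\zeta_j-\zeta,\ f(z_j)-f(z)\big)
\]
is bounded in $E_\beta\times W$. By \eqref{difference} and Lemma \ref{continuity}(ii), every weak limit of it belongs to
\[
\mathcal S=\{(\xi,f)\in E_\beta\times W:\ T_z\xi+G_zf=0\}.
\]
By \eqref{estimate}, the map $(\xi,f)\mapsto\kappa(\xi)$ is injective on $\mathcal S$, so $\dim\mathcal S\le d$. On the other hand, $\mathcal S$ contains $\ker T_z\times\{0\}$, which has dimension at least $d$. So the two spaces are equal, and $f_j\to0$. This proves \eqref{flat}.

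Extend $\phi$ to a Lipschitz map on $\R^d$. By \eqref{flat}, the derivative of the extension vanishes at every density point of $K$ at which it exists. The set $K$ is closed, by \eqref{lipschitz} and Step 2. Hence the derivative vanishes almost everywhere on $K$, and the area formula shows that $\phi(K)$ has measure zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conical}]
The conical solutions of a setting have $u\in X_*$, so they form a separable metric space with the distance $D$. Therefore each set $\mathcal D$ is covered by countably many of the open balls $\{D(\cdot,z_0)<\epsilon\}$ given by Proposition \ref{null}. An element of $\mathcal D$ that lies in such a ball belongs to the corresponding set $Z$. There are countably many choices of the setting, of $\beta$ and of $d$. Hence the metrics of all elements of all the sets $\mathcal D$ lie in a countable union of negligible sets. Let $\G_0$ be the complement of this union. It is residual.

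Fix $g\in\G_0$. If $z$ is a conical solution with metric $g$, $\beta$ is rational, and $T_z:E_\beta\to E'_\beta$ is Fredholm with index at most $0$, then $T_z$ is surjective. Consequently,
\begin{equation}\label{bijective}
T_z\text{ has index }0\text{ and is bijective.}
\end{equation}
By Lemma \ref{countable}, every conical hypersurface in $(M,g)$ is represented by a conical solution. We always choose $\beta$ rational and so small that Proposition \ref{index} applies.

\medskip\noindent
(i) Consider a conical hypersurface with mean curvature $\lambda_0$, and take $\iota=m=0$. The index \eqref{index formula} is at most $-k$, so \eqref{bijective} forces $k=0$. Since the mean curvature is constant, $T_z$ is the Jacobi operator up to non--vanishing factors. Thus the hypersurface is non--degenerate. If it had a tangency, we could mark it and take $\iota=0$, $m=1$. The index would then be $-1$, contradicting \eqref{bijective}.

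\medskip\noindent
(ii) Consider a conical hypersurface with an end or a tangency, and take $\iota=1$. If $k\ge1$ we take $m=0$, and if $k=0$ we mark a tangency. In both cases the index \eqref{index formula} is at most $0$, so \eqref{bijective} holds. In the first case, this forces $k=1$ and $\ind\Lambda_1=n+2$.

Since $T_z$ is bijective, Lemma \ref{continuity}(i) shows that $T_{z,z'}$ is injective for all $z'$ with metric $g$ that are $D$--close to $z$. If such a $z'$ is a solution, then \eqref{two point} gives $T_{z,z'}(\zeta-\zeta')=0$, and so $z'=z$. Thus in each setting the solutions under consideration form a discrete subset of a separable metric space. There are therefore countably many of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{conical} with $n=7$, together with Lemma \ref{stable is conical}. A locally stable CMC hypersurface that is not smoothly embedded gives a conical hypersurface with an end or a tangency. This proves (i) and the countability in (ii). There is at most one end, so there is at most one point at which the hypersurface is not smoothly immersed. At that point the tangent cone has multiplicity--1 and its link has Morse index $n+2=9$.
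\end{proof}

\begin{proof}[Proof of Corollary \ref{existence}]
(a) By (C) and Theorem \ref{main}(i), every metric in a dense set admits a closed, smooth, embedded, non--degenerate hypersurface with mean curvature $\lambda$. By the implicit function theorem, every nearby metric also admits a smooth embedded hypersurface with mean curvature $\lambda$.

(b) By Theorem \ref{main}(ii), the hypersurface given by (C) is smoothly embedded for all but countably many $\lambda$.

(c) In dimension $8$, the boundary of an isoperimetric region is a smooth embedded hypersurface with constant mean curvature $\lambda\in\R$ away from finitely many points. At each of these points the tangent cones are non--flat regular cones of multiplicity--1; see \cite{Morgan}. By (B), the boundary with its outward normal is a conical hypersurface. This oriented boundary determines the region, so the claim follows from Theorem \ref{conical}(ii).
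\end{proof}

\begin{rem}
Negligible sets are nowhere dense in each conformal class. So the proofs show that Theorems \ref{main} and \ref{conical} and Corollary \ref{existence} remain true when $\G$ is replaced by any fixed conformal class. Intersecting residual sets, we may also replace $\lambda_0$ by any prescribed countable set of values.
\end{rem}

\begin{rem}\label{higher}
The dimension enters only through the fact that, in dimension $8$, the singularities in question are isolated and have regular tangent cones. In higher dimensions, Theorem \ref{conical} applies to every CMC hypersurface whose singularities are all of this kind. It gives no information about hypersurfaces with a tangent cone whose link is singular, since these are not covered by Lemma \ref{countable}.
\end{rem}

\end{document}
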